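# A short proof of the universal property of generalized algebraic theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uemura proved that the opposite of the category of finite generalized algebraic theories is the free finitely complete category on an exponentiable arrow. We prove this directly from the inference rules. The universal functor sends a theory to its object of models, where a model is a Tarski structure with partial operations. The proof consists of three short inductions on derivations and the Yoneda lemma.

## 1. Introduction

"Lex" means having, or preserving, finite limits. An arrow $p\colon E\to U$ in a lex category $\mathcal C$ is *exponentiable* if $p^*\colon\mathcal C/U\to\mathcal C/E$ has a right adjoint $p_*$, the *pushforward*. A lex functor $H$ with $Hp$ exponentiable *preserves pushforwards along $p$* if the canonical map $Hp_*\to(Hp)_*H$ is invertible.

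Let $\mathbb G$ be the opposite of the category of finite generalized algebraic theories and equivalence classes of interpretations [2]. Equations between types are allowed. Let $U_0$ be the theory of a type, $E_0$ the theory of a type with an element, and $p_0\colon E_0\to U_0$ the projection.

Given $(\mathcal C,p)$, a *pointed functor* is a lex functor $H\colon\mathbb G\to\mathcal C$ with an isomorphism of arrows $Hp_0\cong p$. We use this isomorphism to identify $Hp_0$ with $p$. A natural transformation between pointed functors is *pointed* if its components at $U_0$ and $E_0$ are then identities.

**Theorem.**

- **(a)** The category $\mathbb G$ is lex and $p_0$ is exponentiable.
- **(b)** For every exponentiable arrow $p$ in a lex category $\mathcal C$, there is a pointed functor $F\colon\mathbb G\to\mathcal C$ that preserves pushforwards along $p_0$.
- **(c)** For every pointed functor $H\colon\mathbb G\to\mathcal C$ there is exactly one pointed transformation $H\to F$. It is invertible if $H$ preserves pushforwards along $p_0$.

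In particular, the functor in (b) is unique up to a unique pointed isomorphism. Together with (a) and (b), this is Uemura's main theorem [9, Theorem 4.1].

### Previous work

The only complete proof I know is Uemura's. The papers [1] and [10] quote the theorem from [9]. Cartmell's equivalence between theories and contextual categories [2] and Uemura's correspondence between theories and models [10] are closely related, but neither is used here.

### What is new

The contribution is a simpler proof of each of the three steps.

| Step | Proof in [9] | Proof here |
|---|---|---|
| Exponentiability | Characterize polynomial functors by four axioms, build an endofunctor on theories with its structure maps, and verify the axioms. | Exchange a constant for a variable. |
| Existence | Build an auxiliary theory $LX$, in general infinite, with three axiom schemes. Quote the interpretation theorem for categories with families [4], verify the schemes, and reduce every expression of $LX$ to a symbol. | Prove soundness as in first-order logic, and curry one argument. |
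| Uniqueness | Use Gabriel–Ulmer duality to compare $LX$ with a filtered colimit of theories. | Observe that $HT$ carries a model of $T$. |

The main saving comes from interpreting a context as a *condition on tuples* of arrows into $E$. Substitution is then ordinary first-order substitution, and no coherence question about iterated pullbacks arises. Only finite theories occur, and no semantic theorem is quoted. Part (c) also says slightly more than [9, Theorem 4.1]: $F$ is terminal among all pointed functors.

From [9] I keep the generators $U_n,E_n$ and the plan of obtaining $F$ by checking representability on them. Lemma 1 is in [9], and Lemma 2 is a variant of results in [5] and [9]. Both are proved below. Lemma 3 is a dependent form of the classical theorem on constants [7]. Partial interpretation of raw dependent syntax is due to Streicher [8], and our partial operations are as in partial Horn logic [6]. The currying in Section 5 has a counterpart for C-systems in [11]. The separate results of [9] on other type theories are not treated here.

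## 2. The category $\mathbb G$

We recall the definitions, since we shall argue by induction on derivations.

Each symbol has an arity and is a *term symbol* or a *type symbol*. Terms are first-order terms built from variables and term symbols. A type is a type symbol applied to terms. A *context* is a list $\Gamma=(x_1:B_1,\dots,x_n:B_n)$ with distinct variables, where the type $B_i$ involves only $x_1,\dots,x_{i-1}$. The *judgments* are
$$\Gamma\vdash\mathsf{ctx},\qquad \Gamma\vdash e:K,\qquad \Gamma\vdash e=e':K,$$
with all variables taken from $\Gamma$. Either $e,e'$ are types and $K$ is the token $\mathsf{Type}$, or $e,e'$ are terms and $K$ is a type.

An equation $\Gamma\vdash e=e':K$ *presupposes* $\Gamma\vdash e:K$ and $\Gamma\vdash e':K$. Both $\Gamma\vdash t:B$ and $\Gamma,x:B\vdash\mathsf{ctx}$ presuppose $\Gamma\vdash B:\mathsf{Type}$, which presupposes $\Gamma\vdash\mathsf{ctx}$.

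For a tuple of terms $s$, write $[s]$ for simultaneous substitution. The notation $\Delta\vdash s:\Gamma$ abbreviates the judgments $\Delta\vdash\mathsf{ctx}$ and $\Delta\vdash s_i:B_i[s]$ for all $i$.

A *theory* is a finite list of *declarations*. There is one declaration $\Gamma_c\vdash c(\vec x):K_c$ for each symbol $c$, where $\vec x$ lists the variables of $\Gamma_c$. The other declarations are equations, called *axioms*. The presuppositions of each declaration must be derivable from the earlier declarations. The rules of derivation are:

1. *Contexts.* Infer $\vdash\mathsf{ctx}$. From $\Gamma\vdash B:\mathsf{Type}$ infer $\Gamma,x:B\vdash\mathsf{ctx}$.
2. *Variables.* From $\Gamma\vdash\mathsf{ctx}$ infer $\Gamma\vdash x_i:B_i$.
3. *Declarations.* Infer a declaration from its presuppositions.
4. *Substitution.* From $\Delta\vdash s:\Gamma$ and $\Gamma\vdash J$ infer $\Delta\vdash J[s]$.
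5. *Congruence.* From $\Delta\vdash s:\Gamma$, $\Delta\vdash s':\Gamma$, all $\Delta\vdash s_i=s'_i:B_i[s]$, and $\Gamma\vdash e:K$, infer $\Delta\vdash e[s]=e[s']:K[s]$.
6. *Equivalence.* From $\Gamma\vdash e:K$ infer $\Gamma\vdash e=e:K$. Equality is symmetric and transitive.
7. *Conversion.* Given $\Gamma\vdash B=B':\mathsf{Type}$, replace $B$ by $B'$ in $\Gamma\vdash t:B$ or $\Gamma\vdash t=t':B$.

Taking weakening and one-variable substitution as primitive, as in [9], gives the same judgments. *Well formed* means that the relevant judgment is derivable.

An *interpretation* $f^*$ of $T$ in $S$ assigns to each symbol $c$ of $T$ an expression $f^*c$ of $S$ in the variables of $\Gamma_c$. It extends to all expressions by $f^*x=x$ and $f^*(c(s))=(f^*c)[f^*s]$, and it must send declarations to derivable judgments. Two interpretations are *equivalent* if $f^*\Gamma_c\vdash f^*c=f'^*c:f^*K_c$ is derivable for all $c$. An arrow $f\colon S\to T$ of $\mathbb G$ is an equivalence class of interpretations of $T$ in $S$.

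We use the following elementary facts, which belong to the construction of this category [2].

- Presuppositions of derivable judgments are derivable.
- Derivability is preserved by renaming, weakening, one-variable substitution, interpretations, and replacing a context by a provably equal one.
- Equivalent interpretations send a well-formed context or expression to provably equal results.

For $n\ge0$, let $U_n$ be the theory with type symbols $A_0,\dots,A_n$, where $A_i$ is declared in the context
$$\Theta_i=\bigl(x_0:A_0,\ x_1:A_1(x_0),\ \dots,\ x_{i-1}:A_{i-1}(x_0,\dots,x_{i-2})\bigr).$$
Let $E_n$ be $U_n$ with a term symbol $\Theta_n\vdash b(\vec x):A_n(\vec x)$. Let $U_{-1}$ be the empty theory. **The letter $W$ stands for either $U$ or $E$.**

An arrow $S\to W_n$ is thus a derivable judgment $\Gamma\vdash e:K$ of $S$ with $\Gamma$ of length $n$, up to renaming and provable equality. Here $e$ is a type if $W=U$ and a term if $W=E$.

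A class of objects *generates* a lex category if its closure under finite limits and isomorphisms contains every object.

**Lemma 1.** *The category $\mathbb G$ is lex and is generated by the objects $W_n$.*

*Proof.* The empty theory is terminal, and disjoint unions are products. Given $f,f'\colon S\to T$, add to $S$ the axioms
$$f^*\Gamma_c\vdash f^*c=f'^*c:f^*K_c \tag{1}$$
for the symbols $c$ of $T$, in order. Each has derivable presuppositions, because the earlier ones make $f^*$ and $f'^*$ equivalent on the part of $T$ preceding $c$. By the definition of equivalence, the resulting theory is the equalizer of $f$ and $f'$.

Every theory is built from the empty one by adding declarations. Consider a declaration whose context has length $n$. Adding a type symbol is a pullback of $U_n\to U_{n-1}$. Adding a term symbol is a pullback of $E_n\to U_n$. Adding an axiom is an equalizer of two arrows into $W_n$. ∎

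## 3. Exponentiability

Let $p\colon E\to U$ be an arrow in a lex category $\mathcal C$. For $A\colon X\to U$, write $X.A=X\times_UE$. A *partial product* of an object $Z$ [3] is a pair of arrows $\ell\colon P\to U$ and $\varepsilon\colon P.\ell\to Z$ such that, for every $A\colon X\to U$, the map
$$(\mathcal C/U)(A,\ell)\longrightarrow\mathcal C(X.A,Z),\qquad m\longmapsto\varepsilon\circ(m\times_UE)$$
is bijective.

**Lemma 2.** *Let $\mathcal S$ generate $\mathcal C$. Then $p$ is exponentiable if and only if every $Z\in\mathcal S$ has a partial product. In that case, a lex functor $H$ with $Hp$ exponentiable preserves pushforwards along $p$ if and only if it preserves these partial products.*

*Proof.* The projections $Z\times E\to E$ with $Z\in\mathcal S$ generate $\mathcal C/E$. Indeed, $-\times E\colon\mathcal C\to\mathcal C/E$ is lex, and any object $z\colon Z\to E$ is the equalizer in $\mathcal C/E$ of
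$$z\times 1,\ (\pi_2,\pi_2)\colon Z\times E\rightrightarrows E\times E.$$
The objects $Q$ for which $(\mathcal C/E)(p^*-,Q)$ is representable are closed under finite limits. For $Q=Z\times E$, a representation is exactly a partial product of $Z$. This proves the first claim.

The map $Hp_*\to(Hp)_*H$ is a transformation between lex functors, so it is invertible if and only if it is invertible on generators. Invertibility at $Z\times E$ says that $(H\ell,H\varepsilon)$ is a partial product. ∎

In $\mathbb G$, an arrow $A\colon S\to U_0$ is a closed type. The pullback $S.A$ of $p_0$ is $S$ with a new constant $\vdash a:A$. Define
$$\varepsilon\colon W_{n+1}.A_0\to W_n$$
by $\varepsilon^*A_i=A_{i+1}(a,\vec x)$ and, if $W=E$, by $\varepsilon^*b=b(a,\vec x)$.

**Lemma 3.** *The arrows $A_0\colon W_{n+1}\to U_0$ and $\varepsilon$ form a partial product of $W_n$.*

*Proof.* Fix $A\colon S\to U_0$. The map that must be bijective sends a judgment of $S$ to a judgment of $S.A$ by
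$$(x:A,\Gamma\vdash J)\ \longmapsto\ (\Gamma[a/x]\vdash J[a/x]).$$
On raw syntax, its inverse replaces $a$ by a fresh variable $x$ and prefixes $x:A$ to the context. It suffices to show that both operations preserve derivability of all judgments, including equations.

The first operation is a substitution. For the second, induct on a derivation in $S.A$, choosing $x$ not to occur in it.

- The judgments $\vdash\mathsf{ctx}$ and $\vdash a:A$ become $x:A\vdash\mathsf{ctx}$ and $x:A\vdash x:A$, which are derivable.
- A declaration of $S$ does not contain $a$, so it becomes a weakening of itself.
- Every other rule instance becomes an instance of the same rule. In substitution and congruence, prefix $x$ to the tuples. The extra premise $x:A$ follows from the variable rule. ∎

Lemmas 1–3 prove part (a).

## 4. Models

Fix an exponentiable arrow $p\colon E\to U$ in a lex category $\mathcal C$. Presheaves take values in a universe in which $\mathcal C$ is small.

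A *stage* of an object $X$ is an arrow $g\colon Y\to X$. A *structure* for a theory $T$ over $X$ gives, for each $n$-ary symbol $c$ and each stage $g$, a partial function
$$c_g\colon\mathcal C(Y,E)^n\rightharpoonup\mathcal C(Y,W).$$
Here $W=U$ for type symbols and $W=E$ for term symbols. These functions must be *natural*: if $c_g(v)$ is defined and $h\colon Y'\to Y$, then $c_{gh}(vh)$ is defined and equals $c_g(v)h$.

A *valuation* $v$ at the stage $g$ assigns an arrow $v_i\colon Y\to E$ to each variable $x_i$ of a context. Expressions have partial values, defined as in first-order logic:
$$[\![x_i]\!]_v=v_i,\qquad [\![c(s_1,\dots,s_n)]\!]_v=c_g\bigl([\![s_1]\!]_v,\dots,[\![s_n]\!]_v\bigr).$$
The second value is defined when all the arguments are defined and lie in the domain of $c_g$. Satisfaction is defined as follows, where an equation between values asserts that both sides are defined.

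- $v\models\mathsf{ctx}$ always.
- $v\models B:\mathsf{Type}$ if $[\![B]\!]_v$ is defined.
- $v\models t:B$ if $p\circ[\![t]\!]_v=[\![B]\!]_v$.
- $v\models e=e':K$ if $v\models e:K$ and $[\![e]\!]_v=[\![e']\!]_v$.

Write $v\models\Gamma$ if $v$ satisfies every entry $x_i:B_i$ of $\Gamma$. Values and satisfaction are preserved by precomposition with any $h\colon Y'\to Y$.

A judgment $\Gamma\vdash J$ is *valid* if, at every stage, $v\models\Gamma$ implies $v\models J$. A structure is a **model** if every declaration is valid and $c_g(v)$ is defined exactly when $v\models\Gamma_c$. Models restrict along arrows $X'\to X$, so they form a presheaf $\operatorname{Mod}(T)$ on $\mathcal C$.

If every component of $w=[\![s]\!]_v$ is defined, induction on $e$ gives the usual identity
$$[\![e[s]]\!]_v=[\![e]\!]_w, \tag{2}$$
in the sense that if either side is defined, then so is the other and they agree.

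**Lemma 4 (soundness).** *In a model, every derivable judgment is valid.*

*Proof.* Induct on the derivation. Only substitution and congruence are not immediate from the definitions. In these cases, let $v\models\Delta$. By the induction hypothesis and (2), the tuple $w=[\![s]\!]_v$ is defined and satisfies $\Gamma$.

For substitution we get $w\models J$, hence $v\models J[s]$ by (2). For congruence we get $v\models e[s]:K[s]$ in the same way. Moreover $[\![s']\!]_v=w$, so $e[s]$ and $e[s']$ both have the value $[\![e]\!]_w$. ∎

We shall construct models twice, both times using the following converse.

**Lemma 5.** *Suppose the following are given at each stage $Y\to X$, compatibly with precomposition:*

- *a set $D(\Gamma)$ of valuations for each well-formed context $\Gamma$ of $T$;*
- *a total function $|e|\colon D(\Gamma)\to\mathcal C(Y,W)$ for each derivable $\Gamma\vdash e:K$, with $W=U$ for types and $W=E$ for terms.*

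*Assume that:*

- **(i)** *the empty valuation lies in $D(\,)$, and $D(\Gamma,x:B)=\{(v,u): v\in D(\Gamma),\ pu=|B|(v)\}$;*
- **(ii)** *$|x_i|(v)=v_i$; $p\circ|t|(v)=|B|(v)$ when $\Gamma\vdash t:B$; and $|e|$ is unchanged when $e$ or $K$ is replaced by a provably equal expression;*
- **(iii)** *if $\Delta\vdash s:\Gamma$ and $v\in D(\Delta)$, then $w=(|s_i|(v))_i$ lies in $D(\Gamma)$, and $|e[s]|(v)=|e|(w)$.*

*Then the operations $c_g=|c(\vec x)|$ form a model. In it, $v\models\Gamma$ if and only if $v\in D(\Gamma)$, and $[\![e]\!]_v=|e|(v)$ for such $v$.*

*Proof.* We show that $[\![e]\!]_v=|e|(v)$ for $v\in D(\Gamma)$, by induction on the derivation of $\Gamma\vdash e:K$. Four rules have a conclusion of this form. The declaration case is the definition of $c_g$. The variable and conversion cases follow from (ii). For substitution, take $w$ as in (iii). Then $w=[\![s]\!]_v$ by induction, and
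$$[\![e[s]]\!]_v=[\![e]\!]_w=|e|(w)=|e[s]|(v).$$
Now (i) gives $D(\Gamma)=\{v:v\models\Gamma\}$, by induction on the length of $\Gamma$. So the operations have the required domains, and the declarations are valid by (ii). ∎

**Lemma 6.** *The assignment $T\mapsto\operatorname{Mod}(T)$ is a lex functor from $\mathbb G$ to presheaves on $\mathcal C$.*

*Proof.* Let $f\colon S\to T$ be an arrow and $M$ a model of $S$ over $X$. Put
$$D(\Gamma)=\{v:v\models_Mf^*\Gamma\},\qquad |e|(v)=[\![f^*e]\!]^M_v.$$
The map $f^*$ preserves derivability and commutes with substitution. Hence Lemma 4 and (2) give the hypotheses of Lemma 5. We obtain a model $fM$ of $T$, the *reduct* of $M$, characterized by
$$v\models_{fM}\Gamma\iff v\models_Mf^*\Gamma,\qquad [\![e]\!]^{fM}_v=[\![f^*e]\!]^M_v\ \text{ for such }v, \tag{3}$$
for all well-formed $\Gamma$ and $\Gamma\vdash e:K$. By Lemma 4, equivalent interpretations give the same reduct. By (3), reducts respect identities, composition and restriction along $X'\to X$.

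It remains to check the limits described in Lemma 1. The empty theory has exactly one model over $X$, and a model of a disjoint union is a pair of models. A model of the equalizer of $f,f'\colon S\to T$ is a model $M$ of $S$ in which the axioms (1) are valid. Such a model satisfies $fM=f'M$ by functoriality. Conversely, $fM=f'M$ makes the axioms (1) valid, by (3). ∎

## 5. Existence

We first write out the models of the generators. A model of $U_n$ consists of natural operations $A_0,\dots,A_n$, where $(A_i)_g(v_0,\dots,v_{i-1})$ is defined exactly when
$$pv_j=(A_j)_g(v_0,\dots,v_{j-1})\quad\text{for all }j<i.$$
A model of $E_n$ also has a natural operation $b$, with the same domain as $A_n$, such that $p\circ b_g(v)=(A_n)_g(v)$.

For $n=0$, the Yoneda lemma shows that $\operatorname{Mod}(p_0)$ is represented by $p\colon E\to U$.

Now take a model $M$ of $W_{n+1}$ over $X$. Its first operation is $(A_0)_g=A\circ g$ for a unique arrow $A\colon X\to U$. Its other operations are defined only when $pv_0=A\circ g$. This condition says exactly that **$(g,v_0)$ is a stage of $X.A$**. We can therefore move the first argument into the stage:
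$$(A'_i)_{(g,v_0)}(v)=(A_{i+1})_g(v_0,v),\qquad b'_{(g,v_0)}(v)=b_g(v_0,v). \tag{4}$$
The conditions above on $M$ become precisely the conditions for the primed operations to form a model $M'$ of $W_n$ over $X.A$. So $M\mapsto(A,M')$ is a bijection, natural in $X$:
$$\operatorname{Mod}(W_{n+1})(X)\ \cong\coprod_{A\colon X\to U}\operatorname{Mod}(W_n)(X.A). \tag{5}$$

If $Z$ represents $\operatorname{Mod}(W_n)$, then by (5) a partial product of $Z$ represents $\operatorname{Mod}(W_{n+1})$. This partial product exists because $p$ is exponentiable. By induction, every $\operatorname{Mod}(W_n)$ is representable.

Representable presheaves on $\mathcal C$ are closed under finite limits. By Lemmas 1 and 6, every $\operatorname{Mod}(T)$ is therefore representable. The Yoneda lemma gives a pointed functor $F\colon\mathbb G\to\mathcal C$ with
$$\mathcal C(X,FT)\cong\operatorname{Mod}(T)(X)$$
naturally in $X$ and $T$.

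To see that $F$ preserves pushforwards, let $m\colon X\to FW_{n+1}$ lie over $A\colon X\to U$ and classify the model $M$. The arrow
$$m\times_UE\colon X.A\longrightarrow FW_{n+1}\times_UE\cong F(W_{n+1}.A_0)$$
classifies the restriction of $M$ to $X.A$, with the new constant interpreted by $a_{(g,v_0)}=v_0$. By (3), the reduct of this model along $\varepsilon$ is the model $M'$ of (4). Thus $m\mapsto F\varepsilon\circ(m\times_UE)$ is the bijection $M\mapsto M'$.

So $F$ preserves the partial products of Lemma 3. Lemma 2 now gives part (b).

## 6. Uniqueness

Let $H\colon\mathbb G\to\mathcal C$ be any pointed functor.

### A pointed transformation $H\to F$ exists

We need a model of $T$ over $HT$, natural in $T$.

For a well-formed context $\Gamma=(x_1:B_1,\dots,x_n:B_n)$ of $T$, let $T.\Gamma$ be $T$ with new constants $\vdash a_i:B_i[\vec a]$. A derivable judgment $\Gamma\vdash e:K$ gives a closed expression $e[\vec a]$, and hence an arrow $\overline e\colon T.\Gamma\to W_0$. A substitution $\Delta\vdash s:\Gamma$ gives an arrow $\overline s\colon T.\Delta\to T.\Gamma$ over $T$, which interprets $a_i$ as $s_i[\vec a]$. The following are immediate from these definitions.

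- **(I)** $T.(\,)=T$, and $T.(\Gamma,x:B)$ is the pullback of $p_0$ along $\overline B$, with second projection $\overline x$.
- **(II)** $p_0\circ\overline t=\overline B$ when $\Gamma\vdash t:B$, and $\overline e$ depends on $e$ and $K$ only up to provable equality.
- **(III)** $\overline e\circ\overline s=\overline{e[s]}$. In particular, $\overline{x_i}\circ\overline s=\overline{s_i}$.
- **(IV)** For $f\colon S\to T$, the theory $S.f^*\Gamma$ is the pullback of $T.\Gamma$ along $f$, and $\overline{f^*e}$ is the projection to $T.\Gamma$ followed by $\overline e$.

Fix a stage $g\colon Y\to HT$. Since $H$ preserves the pullbacks in (I), a lift $k\colon Y\to H(T.\Gamma)$ of $g$ is determined by the valuation $v=(H\overline{x_i}\circ k)_i$. Let $D(\Gamma)$ be the set of valuations that arise in this way, and put
$$|e|(v)=H\overline e\circ k.$$
These data are compatible with precomposition. Applying $H$ to (I), (II) and (III) gives conditions (i), (ii) and (iii) of Lemma 5. We obtain a model $M_T$ over $HT$, classified by an arrow $\sigma_T\colon HT\to FT$.

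Let $f\colon S\to T$ be an arrow and $g$ a stage of $HS$. By (IV), lifts of $g$ to $H(S.f^*\Gamma)$ correspond to lifts of $Hf\circ g$ to $H(T.\Gamma)$. Corresponding lifts have the same valuation, and they give $f^*e$ and $e$ the same value. By (3), the reduct $fM_S$ is therefore the restriction of $M_T$ along $Hf$. That is,
$$Ff\circ\sigma_S=\sigma_T\circ Hf,$$
so $\sigma$ is natural. It is pointed because $\overline{A_0}\colon U_0\to U_0$ and $\overline b\colon E_0\to E_0$ are identities.

### It is unique, and invertible if $H$ preserves pushforwards

Let $\tau\colon H\to F$ be any pointed transformation. By naturality, $\tau_{W_{n+1}}$ lies over $U$, and the component of $\tau$ at the pullback $W_{n+1}.A_0$ is $\tau_{W_{n+1}}\times_UE$. Naturality at $\varepsilon$ then reads
$$F\varepsilon\circ(\tau_{W_{n+1}}\times_UE)=\tau_{W_n}\circ H\varepsilon. \tag{6}$$
Since $F\varepsilon$ is a partial product, (6) determines $\tau_{W_{n+1}}$ from $\tau_{W_n}$. As $\tau_{W_0}$ is the identity, $\tau$ agrees with $\sigma$ on every $W_n$. The objects on which two transformations between lex functors agree are closed under finite limits. Hence $\tau=\sigma$ by Lemma 1.

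Finally, suppose that $H$ preserves pushforwards along $p_0$. Then $H\varepsilon$ is a partial product, by Lemma 2. If $\sigma_{W_n}$ is invertible, both $\sigma_{W_n}\circ H\varepsilon$ and $F\varepsilon$ are partial products of $FW_n$. By (6), $\sigma_{W_{n+1}}$ is the comparison between them, so it is invertible. By induction, $\sigma$ is invertible on every $W_n$. The objects on which $\sigma$ is invertible are closed under finite limits, so $\sigma$ is invertible by Lemma 1.

This proves part (c) and completes the proof of the theorem. ∎
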